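# Root Spaces for Fixed Subalgebras of Reductive Groups of Automorphisms

Claude

*Autonomous unpublished manuscript*

**ABSTRACT.** Let $H$ be any reductive group of automorphisms of a complex semisimple Lie algebra $\mathfrak g$. Let $\mathfrak m=\mathfrak g^H$, let $Z$ be the center of the corresponding connected group, and let $\mathfrak g_\nu$ be the eigenspace of a nontrivial character $\nu$ of $Z$. When $H$ is a torus, $\mathfrak m$ is a Levi factor and a theorem of Kostant says that $\mathfrak g_\nu$ is $\mathfrak m$-irreducible. We remove the hypothesis on $H$. If $E$ is an irreducible $H$-module of dimension $d$, we prove that the $\mathfrak m$-module $\mathrm{Hom}_H(E,\mathfrak g_\nu)$ has at most $d^2$ irreducible summands. This bound is attained for every $d$. The case $d=1$ contains Kostant's theorem and its Borel–de Siebenthal counterpart. We also extend Kostant's bracket formula to gradings by arbitrary abelian groups.

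## 0. Introduction

**0.1.** Let $\mathfrak g$ be a complex semisimple Lie algebra and let $H\subset \mathrm{Aut}\,\mathfrak g$ be a reductive algebraic subgroup. It may be finite or disconnected, and it may contain outer automorphisms. Put $\mathfrak m=\mathfrak g^H$. Let $M\subset\mathrm{Aut}\,\mathfrak g$ be the connected reductive subgroup with Lie algebra $\mathrm{ad}\,\mathfrak m$, and let $Z$ be its center. Characters $\nu$ of $Z$ are written additively, and $\mathfrak g_\nu$ denotes the $\nu$-eigenspace in $\mathfrak g$. Since $H$ commutes with $M$,
$$\mathfrak g=\bigoplus_{\nu}\ \bigoplus_E\ E\otimes \mathrm{Hom}_H(E,\mathfrak g_\nu),\tag{0.1}$$
where $E$ runs through the irreducible $H$-modules and $\mathfrak m$ acts on the second factors.

Suppose $H$ is the central torus of a Levi subgroup of the adjoint group. Then $\mathfrak m$ is the Levi factor, $Z=H$, every $E$ is a character, and the $\mathfrak g_\nu$ with $\nu\ne0$ are the $\mathfrak t$-root spaces of [Kos]. Theorem 0.1 of [Kos] asserts that they are irreducible. Our main result gives the corresponding statement for every $H$.

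**Theorem 0.1.** *Let $\nu\neq0$ and let $E$ be an irreducible $H$-module of dimension $d$. Then $\mathrm{Hom}_H(E,\mathfrak g_\nu)$ is a direct sum of at most $d^2$ irreducible $\mathfrak m$-modules. For each $d\ge1$ there are $\mathfrak g,H,\nu,E$ for which the number of summands is exactly $d^2$.*

The bound depends on neither $\mathfrak g$ nor $H$. There is no such bound for $\nu=0$ (Remark 4.2).

We deduce Theorem 0.1 from a generalization of the fact that root spaces are one-dimensional. Let $\mathfrak a$ be a Cartan subalgebra of $\mathfrak m$, and let $\mathfrak g^\lambda$ be the weight space of $\lambda\in\mathfrak a^*$ in $\mathfrak g$.

**Theorem 0.2.** *Let $\lambda\ne0$ and let $E$ be an $H$-module of dimension $d$. Then*
$$\dim\mathrm{Hom}_H(E,\mathfrak g^\lambda)\le d^2.\tag{0.2}$$
*If $\mathfrak g^{2\lambda}=0$, the left side is at most $d$.*

In particular, a nontrivial irreducible $\mathfrak m$-module occurs at most $d^2$ times in $\mathrm{Hom}_H(E,\mathfrak g)$. This extends the multiplicity-one assertion in Kostant's theorem.

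**0.2.** Kostant's theorem was recorded before [Kos] in [Wol, Theorem 8.13.3] and [Jos, Theorem 2.1]. Azad, Barry and Seitz [ABS] treat Levi subgroups over more general fields. Dimitrov and Fioresi [DF1] extend the theorem to reductive Lie superalgebras, and they describe an extension to affine algebras due to Greenstein. The combinatorics of $\mathfrak t$-roots is axiomatized in [DF2], and the resulting systems are classified up to equivalence in [CM]. For the weights of a fixed subalgebra of smaller rank, the closest work is Kac's theory of automorphisms of finite order [Kac, Chapter 8], and that of Elduque [Eld] and Elduque–Kochetov [EK] on fine and almost fine gradings.

In all of this work the decomposition is taken with respect to an abelian group. The case $d=1$ of (0.2) follows from the $\mathfrak{sl}_2$ arguments customary there, and we claim no novelty for it. To our knowledge the results for $d\geq 2$ are new. They have an associative model in the theorem of Høegh-Krohn, Landstad and Størmer [HLS], by which a $d$-dimensional irreducible representation of a compact group occurs at most $d$ times in an ergodic action on an operator algebra. Section 4 shows that a linear bound fails for Lie algebras.

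Section 1 reduces both theorems to a statement about $\mathbb Z$-graded simple Lie algebras, which is proved in Section 2. The main tool is a quartic inequality (Lemma 2.1). It settles $d\le2$ and the case $\mathfrak g^{2\lambda}=0$ uniformly. The remaining cases also use the classification of simple Lie algebras, but no classification of the subgroups $H$. Section 3 concerns brackets for abelian $H$, and Section 4 proves sharpness.

## 1. Reduction to rank one pairs

**1.1.** All modules are finite-dimensional, and rational or continuous as appropriate. Let $K$ be a maximal compact subgroup of $H$. It is Zariski dense, so invariants and intertwining maps are the same for $K$ and $H$.

A compact group of automorphisms preserves some compact real form of $\mathfrak g$. Fix such a form for $K$, and let $x\mapsto x^*$ be the antilinear map equal to $-1$ on it. If $(x,y)$ is a positive multiple of the Killing form, then $\langle x,y\rangle=(x,y^*)$ is a $K$-invariant positive definite Hermitian form, and
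$$[x,y]^*=[y^*,x^*],\qquad \langle[x,y],z\rangle=\langle y,[x^*,z]\rangle.\tag{1.1}$$
Every $*$-stable subalgebra is reductive. The Cartan subalgebras of $\mathfrak m$ are $M$-conjugate, so we may take $\mathfrak a$ to be $*$-stable.

Let $X\subset\mathfrak a^*$ be the character lattice of the corresponding maximal torus of $M$, and let $Q\subset X$ be the root lattice of $\mathfrak m$. The character group of $Z$ is $X/Q$. The Killing form of $\mathfrak g$ gives a positive definite inner product on $X\otimes\mathbb R$, invariant under the Weyl group of $\mathfrak m$.

**1.2.** The following property of minuscule weights is standard (see [Ste]). We include the proof.

**Lemma 1.1.** *Let $\lambda$ be a shortest element of the coset $\nu\in X/Q$. Then $\lambda$ is a weight of every irreducible $M$-module on which $Z$ acts by $\nu$.*

**Proof.** Minimality gives $|\lambda(\alpha^\vee)|\le1$ for every root $\alpha$ of $\mathfrak m$. Choose a weight $\gamma$ of the module and roots $\beta_i$ with $\gamma=\lambda+\beta_1+\dots+\beta_k$, where $k$ is as small as possible. Suppose $k>0$. Then $(\beta_1,\beta_i)\ge0$ for all $i$, since otherwise $\beta_1+\beta_i$ is a root or zero. Hence $\gamma(\beta_1^\vee)\ge-1+2>0$, and $\gamma-\beta_1$ is a weight. This contradicts the choice of $k$. QED

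**Proposition 1.2.** *The inequality (0.2) implies the upper bound in Theorem 0.1.*

**Proof.** Take $\lambda$ as in Lemma 1.1. It is nonzero because $\nu\ne0$. Each irreducible summand of $\mathrm{Hom}_H(E,\mathfrak g_\nu)$ contributes at least one dimension to the $\lambda$-weight space, and that space is $\mathrm{Hom}_H(E,\mathfrak g^\lambda)$. QED

**1.3.** Let $\mathfrak s=\bigoplus_{k\in\mathbb Z}\mathfrak s_k$ be a graded simple Lie algebra with $\mathfrak s_1\ne0$. Let $h\in\mathfrak s_0$ be its grading element, so that $\mathrm{ad}\,h=k$ on $\mathfrak s_k$. Let a compact Lie group $K$ act on $\mathfrak s$ by graded automorphisms, not necessarily faithfully. We call $(\mathfrak s,K)$ a *rank one pair* if
$$\mathfrak s_0^K=\mathbb C h.\tag{1.2}$$

**Proposition 1.3.** *In the notation of §1.1, let $\lambda\ne0$ be a weight of $\mathfrak g$. There are a closed subgroup $K'\subset K$ of finite index and a rank one pair $(\mathfrak s,K')$, with $\mathfrak s_k\subset\mathfrak g^{k\lambda}$, such that for every $K$-module $E$*
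$$\mathrm{Hom}_K(E,\mathfrak g^\lambda)\cong\mathrm{Hom}_{K'}(E,\mathfrak s_1).\tag{1.3}$$

**Proof.** The subalgebra $\mathfrak l=\bigoplus_{k\in\mathbb Z}\mathfrak g^{k\lambda}$ is stable under $K$ and $*$, so it is reductive. Its grading is defined by an element of $\mathfrak a\subset\mathfrak l$. Hence its simple ideals are graded and its center has degree $0$. Let $\mathfrak l'$ be the sum of the simple ideals which are not concentrated in degree $0$. Then $\mathfrak l'_1=\mathfrak g^\lambda$.

The space $(\mathfrak g^0)^K$ is the centralizer of $\mathfrak a$ in $\mathfrak m$, which is $\mathfrak a$. The hyperplane $\mathrm{Ker}\,\lambda\subset\mathfrak a$ is central in $\mathfrak l$, so it meets $\mathfrak l'$ trivially. Thus $\dim(\mathfrak l'_0)^K\le1$.

Each $K$-orbit of simple ideals of $\mathfrak l'$ supplies a nonzero element of $(\mathfrak l'_0)^K$, namely the sum of their grading elements. So there is exactly one orbit. Let $\mathfrak s$ be one of these ideals and $K'$ its stabilizer. Then $\mathfrak l'_k=\mathrm{Ind}_{K'}^K\,\mathfrak s_k$. Frobenius reciprocity for $k=0$ and $k=1$ gives (1.2) and (1.3). QED

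**1.4.** Let $(\mathfrak s,K)$ be a rank one pair. Choose a Cartan subalgebra of $\mathfrak s$ containing $h$, and simple roots $\alpha_i$ with $\alpha_i(h)\ge0$. Let $S$ be the set of simple roots with $\alpha_i(h)>0$. Let $L$ be the connected group of automorphisms of $\mathfrak s$ with Lie algebra $\mathrm{ad}\,\mathfrak s_0$.

**Lemma 1.4.** *The set $S$ is a single orbit under the image of $K$ in the group of diagram automorphisms, and $\alpha(h)=1$ for $\alpha\in S$. Elements of $K$ with trivial image act through $L$.*

**Proof.** Let $g$ be an automorphism fixing $h$. After multiplication by an element of $L$, it preserves the chosen Cartan subalgebra and the positive roots of $\mathfrak s_0$. It then preserves all positive roots, so it induces a diagram automorphism preserving the numbers $\alpha_i(h)$. If this diagram automorphism is trivial, then $g\in L$.

The fundamental coweights belonging to $S$ form a basis of the center of $\mathfrak s_0$, on which $L$ acts trivially. So $K$ permutes this basis, and by (1.2) it does so transitively. The numbers $\alpha(h)$, $\alpha\in S$, are therefore equal. They equal $1$ since $\mathfrak s_1\ne0$. QED

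By [Kos, Theorem 1.9 and Remark 2.8], $\mathfrak s_1$ is the direct sum of the irreducible $\mathfrak s_0$-modules with lowest weights $\alpha\in S$. It can therefore be read off from the Dynkin diagram.

## 2. Multiplicities in a rank one pair

**2.1.** Throughout this section $(\mathfrak s,K)$ is a rank one pair, $E$ is an irreducible unitary $K$-module of dimension $d$, and
$$m=\dim\mathrm{Hom}_K(E,\mathfrak s_1).$$
Replacing $K$ by a finite cover changes nothing, and we do so when convenient.

Choose a compact real form of $\mathfrak s$ stable under $K$ and the circle $\exp(i\mathbb R\,\mathrm{ad}\,h)$. Then $h^*=h$ and $\mathfrak s_k^*=\mathfrak s_{-k}$. Scale the invariant form so that $(h,h)=1$.

Fix an orthonormal basis of $E$. For $x\in\mathrm{Hom}(E,\mathfrak s)$ let $x_1,\dots,x_d$ be the images of the basis vectors. Give $\mathrm{Hom}(E,\mathfrak s)$ its natural actions of $K$ and $\mathfrak s$, and the inner product $\langle x,y\rangle=d^{-1}\sum_a\langle x_a,y_a\rangle$. Define
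$$\mu(x,y)=\sum_a[x_a,y_a^*],\qquad \beta_{ab}(x,y)=\tfrac12\big([x_a,y_b]-[x_b,y_a]\big),\qquad N(x,y)=\sum_{a,b}\|\beta_{ab}(x,y)\|^2.$$
We regard $\beta(x,y)$ as an element of $\mathrm{Hom}(\Lambda^2E,\mathfrak s)$. Both $\mu$ and $\beta$ are $K$-equivariant, and for $z\in\mathfrak s$
$$(\mu(x,y),z)=d\,\langle[z,x],y\rangle.\tag{2.1}$$

**Lemma 2.1.** *Suppose $x^1,\dots,x^n\in\mathrm{Hom}(E,\mathfrak s)$ satisfy $\mu(x^i,x^j)=\delta_{ij}\,d\,h$. Then*
$$d\,n^2\le d^2n+\sum_{i,j}N(x^i,x^j).\tag{2.2}$$

**Proof.** Pairing the Jacobi identity for $p,q^*,s$ with $r^*$ gives
$$\langle[p,q^*],[r,s^*]\rangle=\langle[p,r^*],[q,s^*]\rangle-\langle[p,s],[q,r]\rangle.$$
Take $(p,q,r,s)=(x_a,x_b,y_a,y_b)$ and sum over $a,b$:
$$\sum_{a,b}\langle[x_a,x_b^*],[y_a,y_b^*]\rangle=\|\mu(x,y)\|^2-\sum_{a,b}\langle[x_a,y_b],[x_b,y_a]\rangle.\tag{2.3}$$
Split the matrix $([x_a,y_b])$ into its symmetric and skew parts. The last sum is the squared norm of the symmetric part minus $N(x,y)$. So (2.3) is real and at most $\|\mu(x,y)\|^2+N(x,y)$.

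Put $c_{ab}=\sum_i[x^i_a,(x^i_b)^*]$. Summing over $x=x^i$ and $y=x^j$, we obtain
$$\sum_{a,b}\|c_{ab}\|^2\le d^2n+\sum_{i,j}N(x^i,x^j).$$
On the other hand $\sum_ac_{aa}=nd\,h$. The Cauchy–Schwarz inequality then gives $\sum_a\|c_{aa}\|^2\ge d\,n^2$. QED

The identity (2.3) is an algebraic relative of the curvature identity behind the Bogomolov–Lübke inequality.

Let $Y\subset\mathfrak s_2$ be the sum of the images of all $K$-maps $\Lambda^2E\to\mathfrak s_2$.

**Lemma 2.2.** *Let $x^1,\dots,x^n\in\mathrm{Hom}_K(E,\mathfrak s_1)$ be orthonormal, and suppose that every $x^i_a$ commutes with $Y$. Then*
$$\sum_{i,j}N(x^i,x^j)\le2nd\dim Y.\tag{2.4}$$

**Proof.** By Schur's lemma the $nd$ vectors $x^i_a$ are orthonormal. Let $\{z_c\}$ be an orthonormal basis of $Y$. The element $\sum_c[z_c,z_c^*]$ lies in $\mathfrak s_0^K=\mathbb Ch$. Pairing it with $h$ shows that it equals $2(\dim Y)h$.

The entries $\beta_{ab}(x^i,x^j)$ lie in $Y$. They therefore form the skew part of the matrix obtained by projecting each $[x^i_a,x^j_b]$ orthogonally onto $Y$. Using (1.1), we get
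$$N(x^i,x^j)\le\sum_{a,b,c}|\langle[x^i_a,x^j_b],z_c\rangle|^2=\sum_{a,b,c}|\langle x^j_b,[(x^i_a)^*,z_c]\rangle|^2.$$
Sum over $j$ and apply Bessel's inequality. Since $*$ preserves norms and $[z_c,x^i_a]=0$,
$$\sum_jN(x^i,x^j)\le\sum_{a,c}\|[z_c^*,x^i_a]\|^2=\sum_{a,c}\langle[[z_c,z_c^*],x^i_a],x^i_a\rangle=2d\dim Y.$$
Summing over $i$ gives (2.4). QED

**Proposition 2.3.** *If $[Y,\mathfrak s_1]=0$, then*
$$m\le d+2\dim Y.\tag{2.5}$$
*In particular $m\le d$ when $Y=0$, as happens if $d=1$ or $\mathfrak s_2=0$.*

**Proof.** Let $x^1,\dots,x^m$ be an orthonormal basis of $\mathrm{Hom}_K(E,\mathfrak s_1)$. Each $\mu(x^i,x^j)$ lies in $\mathfrak s_0^K$, so it equals $\delta_{ij}\,d\,h$ by (1.2) and (2.1). The two lemmas give $dm^2\le d^2m+2md\dim Y$. QED

**2.2.** For $d=2$ the hypothesis $[Y,\mathfrak s_1]=0$ can be avoided by passing to highest weight vectors for a suitable $\mathfrak{sl}_2$.

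**Proposition 2.4.** *If $d=2$, then $m\le4$.*

**Proof.** Let $\chi$ be the character of $K$ on $\Lambda^2E$, so that $Y$ is the $\chi$-eigenspace in $\mathfrak s_2$. By Proposition 2.3 we may assume that $Y$ contains a unit vector $e$. Then $[e,e^*]=2h$ by (1.2). Thus $\mathfrak v=\mathbb Ce+\mathbb Ch+\mathbb Ce^*$ is isomorphic to $\mathfrak{sl}_2$, with $[h,e]=2e$.

Consider the $\mathfrak v$-module
$$\bigoplus_{k\in\mathbb Z}\{z\in\mathfrak s_{2k}\mid gz=\chi(g)^kz\ \text{ for all }g\in K\}.\tag{2.6}$$
Its weights are even and its zero weight space is $\mathbb Ch$. Hence it is irreducible, and so it equals $\mathfrak v$. In particular $Y=\mathbb Ce$.

Next put
$$W_{2k+1}=\{x\in\mathrm{Hom}(E,\mathfrak s_{2k+1})\mid g\cdot x=\chi(g)^kx\ \text{ for all }g\in K\}.$$
Then $W=\bigoplus_kW_{2k+1}$ is a $\mathfrak v$-module with odd weights, and $W_1=\mathrm{Hom}_K(E,\mathfrak s_1)$. So $W$ has exactly $m$ irreducible summands. Choose an orthonormal basis $y^1,\dots,y^m$ of the kernel of $e$ in $W$, with $y^i\in W_{n_i}$. Each $n_i$ is positive.

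By equivariance, $\mu(y^i,y^j)$ lies in (2.6), that is, in $\mathfrak v$. By (2.1) and (1.1), its pairings with $e$ and $e^*$ vanish, and its pairing with $h$ is $\delta_{ij}\,d\,n_i$. Hence the elements $x^i=n_i^{-1/2}y^i$ satisfy the hypothesis of Lemma 2.1.

The vector $\beta_{12}(x^i,x^j)$ has degree $n_i+n_j$ and transforms under $K$ by $\chi^{(n_i+n_j)/2}$. It too lies in $\mathfrak v$, so it vanishes unless $n_i=n_j=1$. Lemma 2.2 applies to those $x^i$ with $n_i=1$, and gives $\sum_{i,j}N(x^i,x^j)\le4m$. Now (2.2) yields $2m^2\le4m+4m$. QED

**2.3.** We turn to the classical algebras.

**Lemma 2.5.** *Let $U,V,E'$ be modules for a compact group $K$.*

*(1) If $U$ is irreducible and $V$ is multiplicity-free, then $\dim\mathrm{Hom}_K(E',\mathrm{Hom}(V,U))\le(\dim E')^2$.*

*(2) Suppose $K$ preserves a nondegenerate symmetric or alternating form on $V$ and fixes no nonzero element of the Lie algebra of that form. Then $V$ is multiplicity-free.*

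**Proof.** (1) The dimension in question is $\dim\mathrm{Hom}_K(V,E'^*\otimes U)$. Since $V$ is multiplicity-free, this is at most the number of irreducible summands of $E'^*\otimes U$. If $\tau$ is such a summand, then $U$ occurs in $E'\otimes\tau$, so $\dim\tau\ge\dim U/\dim E'$. There are thus at most $(\dim E')^2$ summands.

(2) Taking adjoints is an involutive antiautomorphism of $\mathrm{End}_K V$. By hypothesis it has no eigenvalue $-1$, so it is the identity. Hence $\mathrm{End}_KV$ is commutative. QED

**Proposition 2.6.** *If $\mathfrak s$ is classical and not of type $D_4$, then $m\le d^2$.*

**Proof.** By Proposition 2.3 we may assume $\mathfrak s_2\ne0$. Let $F$ be the natural module. By Lemma 1.4, $S$ is one node or a pair of nodes exchanged by the diagram symmetry. The assumption $\mathfrak s_2\neq 0$ excludes a single node in type $A$, the long simple root in type $C$, and a single spin node in type $D$. In every other case $h$ has eigenvalues $1,0,-1$ on $F$. Call the eigenspaces $U,V,U'$.

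In types $B,C,D$ every automorphism of $\mathfrak s$ is induced by an isometry of $F$. After passing to a double cover we may therefore let $K$ act on $F$. Then $\mathfrak s_1\cong\mathrm{Hom}(V,U)$, and $\mathfrak s_0$ is the sum of $\mathfrak{gl}(U)$ and the Lie algebra of the form on $V$. By (1.2) and Lemma 2.5(2), $U$ is irreducible and $V$ is multiplicity-free. Lemma 2.5(1) gives $m\le d^2$.

In type $A$ the set $S$ has two elements, so the subgroup $K^+$ acting by inner automorphisms has index $2$ in $K$. An element $\theta\in K\setminus K^+$ acts as $-\phi$, where $\phi$ is an antiautomorphism of the associative algebra $\mathrm{End}\,F$. These formulas extend the action of $K$ to $\mathrm{End}\,F$. Since $\theta(1)=-1$, we still have
$$(\mathrm{End}\,U\oplus\mathrm{End}\,V\oplus\mathrm{End}\,U')^K=\mathbb Ch.$$

As $\phi(h)=-h$, the element $\theta$ exchanges the outer two summands and preserves the middle one. It follows that $(\mathrm{End}\,U)^{K^+}=\mathbb C$, and that $\theta$ acts on $(\mathrm{End}\,V)^{K^+}$ as an involution with no nonzero fixed vector. So $\phi$ is the identity on the latter algebra, which is therefore commutative. For a finite cover of $K^+$ acting on $F$, the module $U$ is thus irreducible and $V$ is multiplicity-free.

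Finally, $\mathfrak s_1=\mathrm{Hom}(V,U)\oplus\mathrm{Hom}(U',V)$, and $\theta$ exchanges the two summands. By Frobenius reciprocity $m=\dim\mathrm{Hom}_{K^+}(E,\mathrm{Hom}(V,U))$, and Lemma 2.5(1) applies again. QED

**2.4.** In the remaining types we number the nodes as in [Bou].

**Proposition 2.7.** *If $\mathfrak s$ is exceptional or of type $D_4$, then $m\le d^2$.*

**Proof.** Suppose $m>d^2$. Propositions 2.3 and 2.4 give $d\ge3$, and so
$$\dim\mathfrak s_1\ge d(d^2+1)\ge30.\tag{2.7}$$
For the sets $S$ allowed by Lemma 1.4, $\dim\mathfrak s_1$ is at most $8,4,14,20$ in types $D_4,G_2,F_4,E_6$ respectively. It is $24$ and $27$ for nodes $4$ and $7$ of $E_7$. This leaves the following cases, in which modules are indicated by their dimensions.

| $\mathfrak s$ | node | $[\mathfrak s_0,\mathfrak s_0]$ | $\mathfrak s_1$ | case | $\mathfrak s'$ |
|---|---|---|---|---|---|
| $E_7$ | 1 | $D_6$ | $32$ | (a) | |
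| $E_7$ | 2 | $A_6$ | $35$ | (a) | |
| $E_7$ | 3 | $A_1+A_5$ | $2\otimes15$ | (b) | $D_6$ |
| $E_7$ | 5 | $A_2+A_4$ | $3\otimes10$ | (b) | $D_5$ |
| $E_7$ | 6 | $A_1+D_5$ | $2\otimes16$ | (b) | $E_6$ |
| $E_8$ | 1 | $D_7$ | $64$ | (a) | |
| $E_8$ | 2 | $A_7$ | $\Lambda^3 8=56$ | (d) | |
| $E_8$ | 3 | $A_1+A_6$ | $2\otimes21$ | (b) | $D_7$ |
| $E_8$ | 4 | $A_1+A_2+A_4$ | $2\otimes3\otimes5$ | (b) | $A_7$ |
| $E_8$ | 5 | $A_3+A_4$ | $4\otimes10$ | (c) | |
| $E_8$ | 6 | $A_2+D_5$ | $3\otimes16$ | (b) | $E_6$ |
| $E_8$ | 7 | $A_1+E_6$ | $2\otimes27$ | (b) | $E_7$ |
| $E_8$ | 8 | $E_7$ | $56$ | (a) | |

In every row $\dim\mathfrak s_1\le64<4\cdot17$, so (2.7) forces $d=3$. We show that $m\le9$ in each case, which is a contradiction.

By Lemma 1.4, $K$ acts through $L$. Passing to a finite cover, we let it act through the product $\widetilde L$ of the simply connected group of $[\mathfrak s_0,\mathfrak s_0]$ and $\mathbb C^\times$. Here $t\in\mathbb C^\times$ acts on $\mathfrak s_k$ by $t^k$. By (1.2), $K$ fixes no nonzero element of $[\mathfrak s_0,\mathfrak s_0]$. Hence the natural module of a factor of type $A$ is $K$-irreducible. By Lemma 2.5(2), the natural module of a factor of type $D$ is multiplicity-free.

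(a) Here $\mathfrak s_3=0$. The module $\mathfrak s_2$ is one-dimensional or, up to a character, a natural module of $A_6$ or $D_7$. So it is multiplicity-free under $K$. Since $\Lambda^2E\cong E^*\otimes\Lambda^3E$ is irreducible of dimension $3$, we have $\dim Y\le3$. Then (2.5) gives $m\le9$.

(b) Write the first listed factor of $[\mathfrak s_0,\mathfrak s_0]$ as $\mathfrak{sl}(U)$, where $U$ is the first tensor factor of $\mathfrak s_1$. Thus $\dim U\le3$. Deleting the nodes of this factor leaves the diagram of the simple algebra $\mathfrak s'$ in the last column. Grade $\mathfrak s'$ by the same marked node. This node has coefficient $1$ in the highest root of $\mathfrak s'$, so $\mathfrak s'_2=0$.

We have $\widetilde L=SL(U)\times\widetilde L'$, where $\widetilde L'$ is the analogous group for $\mathfrak s'$. Comparing lowest weights gives $\mathfrak s_1\cong U\otimes\mathfrak s'_1$. Let $K$ act on $\mathfrak s'$ through the projection to $\widetilde L'$. The center of $\mathfrak s'_0$ is one-dimensional, and $[\mathfrak s'_0,\mathfrak s'_0]$ is a $K$-submodule of $[\mathfrak s_0,\mathfrak s_0]$. So $(\mathfrak s',K)$ is a rank one pair. Applying Proposition 2.3 to each irreducible summand of $E\otimes U^*$ gives
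$$m=\dim\mathrm{Hom}_K(E\otimes U^*,\mathfrak s'_1)\le3\dim U\le9.$$

(c) Here $\mathfrak s_1=U\otimes V$, with $U$ irreducible of dimension $4$ and $\dim V=10$. The number $m$ is the multiplicity of $U$ in the $30$-dimensional module $E\otimes V^*$. So $m\le7$.

(d) Here $\mathfrak s_1\subset U\otimes V$, where $U$ is irreducible of dimension $8$ and $V$ is $\Lambda^2U$ twisted by a character. For an irreducible $K$-module $\tau$ put $n(\tau)=\dim\mathrm{Hom}_K(E,U\otimes\tau)$. Then $m\le\sum n(\tau)$, the sum being over the terms of a decomposition of the $28$-dimensional module $V$ into irreducibles.

Now $n(\tau)$ is both the multiplicity of $U$ in $E\otimes\tau^*$ and the multiplicity of $\tau$ in $E\otimes U^*$. Therefore
$$8\,n(\tau)\le3\dim\tau,\qquad n(\tau)\dim\tau\le24,\tag{2.8}$$
and so $n(\tau)\le3$. If $n(\tau)=3$ for some $\tau$, then $\dim\tau=8$ and $E\otimes U^*\cong\tau^{\oplus3}$. In that case only $\tau$ contributes, and it occurs at most three times in $V$, so $m\le9$. Otherwise every $n(\tau)\le2$. The first inequality in (2.8) then gives $\dim\tau\ge3n(\tau)$, whence $m\le28/3<10$. QED

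**2.5. Proof of Theorem 0.2.** We may assume $\mathfrak g^\lambda\ne0$. Take $(\mathfrak s,K')$ as in Proposition 1.3, and decompose $E$ into irreducible $K'$-modules of dimensions $d_i$. By (1.3) and Propositions 2.6 and 2.7,
$$\dim\mathrm{Hom}_H(E,\mathfrak g^\lambda)\le\sum_id_i^2\le d^2.$$
If $\mathfrak g^{2\lambda}=0$, then $\mathfrak s_2=0$, and Proposition 2.3 gives the bound $\sum_i d_i=d$. QED

By Proposition 1.2, this also proves the upper bound in Theorem 0.1.

## 3. Gradings by abelian groups and Borel–de Siebenthal theory

**3.1.** In this section $H$ is abelian, hence diagonalizable. Every grading of $\mathfrak g$ by an abelian group is the eigenspace decomposition for such an $H$. Given characters $\chi$ of $H$ and $\nu$ of $Z$, let $\mathfrak g(\chi,\nu)$ be the simultaneous eigenspace.

**Theorem 3.1.** *Every nonzero space $\mathfrak g(\chi,\nu)$ with $\nu\ne0$ is $\mathfrak m$-irreducible. If $\mathfrak g(\chi_1,\nu_1)$ and $\mathfrak g(\chi_2,\nu_2)$ are nonzero and $\nu_1+\nu_2\ne0$, then*
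$$[\mathfrak g(\chi_1,\nu_1),\mathfrak g(\chi_2,\nu_2)]=\mathfrak g(\chi_1\chi_2,\nu_1+\nu_2).\tag{3.1}$$

**Proof.** The first statement is the case $d=1$ of Theorem 0.1.

For the second, put $\chi_3=(\chi_1\chi_2)^{-1}$, $\nu_3=-\nu_1-\nu_2$ and $V_i=\mathfrak g(\chi_i,\nu_i)$. The right side of (3.1) is dual to $V_3$ under the Killing form, and we may assume that it is nonzero. By irreducibility it suffices to prove $[V_1,V_2]\ne0$.

Suppose $[V_1,V_2]=0$. Then $[V_2,V_3]$ lies in the eigenspace dual to $V_1$ and is orthogonal to $V_1$, so it vanishes. Likewise $[V_1,V_3]=0$.

Let $x\in V_i$ and $y\in V_j$, with $i\ne j$, be unit vectors of $\mathfrak a$-weights $\gamma$ and $\delta$. The element $[x,x^*]$ is $K$-fixed and has weight zero. So it lies in $\mathfrak a$, where it corresponds to $\gamma$ under the form. Since $[x,y]=0$,
$$(\gamma,\delta)=\langle[[x,x^*],y],y\rangle=\|[x^*,y]\|^2\ge0.\tag{3.2}$$

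Choose a weight $\gamma_i$ of each $V_i$, so that $\gamma_1+\gamma_2+\gamma_3\in Q$. Decompose $\mathfrak a^*$ orthogonally according to the center and the simple ideals of $\mathfrak m$. Averaging (3.2) over the Weyl group of $\mathfrak m$ shows that the central components of the $\gamma_i$ have nonnegative inner products with one another. Their sum is zero, so they all vanish.

For $i\ne j$ the numbers $(w\gamma_i,\gamma_j)$ are now nonnegative with sum zero over the Weyl group, so each is zero. The Weyl group of a simple ideal acts irreducibly on its Cartan subalgebra. Hence, on each simple ideal, at most one $\gamma_i$ has a nonzero component. But $Q$ is the direct sum of the root lattices of the simple ideals. Therefore every $\gamma_i$ lies in $Q$, contradicting $\nu_3\ne0$. QED

**Remark 3.2.** Suppose $\mathfrak m$ has the same rank as $\mathfrak g$. Then the character group of $Z$ is the root lattice of $\mathfrak g$ modulo that of $\mathfrak m$.

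For a Levi factor with center $\mathfrak t$, this quotient is torsion-free, so $Z=\exp(\mathrm{ad}\,\mathfrak t)$. Taking $H=Z$ in Theorem 3.1 recovers Theorem 0.1 and formula (2.12) of [Kos].

Next let $\mathfrak g$ be simple, and let $H$ be generated by $\mathrm{Ad}\,a_j$, where $a_j$ is a special element as in [Kos, §3.2]. The root lattice of $\mathfrak m$ is spanned by the highest root and the simple roots other than $\alpha_j$. The orders of $Z$ and $H$ both equal the coefficient of $\alpha_j$ in the highest root, so again $Z=H$. Theorem 3.1 then gives the $\mathfrak g^{a_j}$-irreducibility and the bracket relation in [Kos, Theorem 3.8].

## 4. Example

**4.1.** We now show that the bound $d^2$ is attained for every $d$, even by a finite group. Let $\zeta=e^{2\pi i/d}$. Let $U$ have basis $u_k$ and let $V$ have basis $v_{ab}$, with all indices in $\mathbb Z/d$. Define operators by
$$pu_k=u_{k+1},\qquad qu_k=\zeta^ku_k,\qquad ru_k=u_{-k},\qquad p'v_{ab}=\zeta^av_{ab},\qquad q'v_{ab}=\zeta^bv_{ab}.$$
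Then $qp=\zeta pq$, the pair $p,q$ acts irreducibly on $U$, and conjugation by $r$ inverts $p$ and $q$.

Put $F=U\oplus V\oplus U^*$ and $\mathfrak g=\mathfrak{sl}(F)$. Writing $\check g$ for the contragredient of $g\in GL(U)$, define block diagonal operators
$$A=(p,p',\check p),\qquad B=(q,q',\check q),\qquad R=(r,1,\check r),\qquad h=(1,0,-1).$$
Let $\omega$ be the symmetric bilinear form on $F$ which is the orthogonal sum of the hyperbolic form on $U\oplus U^*$ and the form on $V$ making the $v_{ab}$ orthonormal. Let $x^t$ denote the adjoint for $\omega$. The map $x\mapsto Rx^tR$ is an involutive antiautomorphism of $\mathrm{End}\,F$. It fixes $A$ and $B$ and sends $h$ to $-h$. Thus
$$\theta(x)=-Rx^tR$$
is an involution of $\mathfrak g$ fixing $h$, and conjugation by $\theta$ inverts $\mathrm{Ad}\,A$ and $\mathrm{Ad}\,B$.

Let $H^+$ be the finite group generated by $\mathrm{Ad}\,A$, $\mathrm{Ad}\,B$ and $\exp(\frac{2\pi i}3\,\mathrm{ad}\,h)$. Put $H=H^+\cup\theta H^+$.

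**Proposition 4.1.** *For this group $\mathfrak m=\mathbb Ch$. Let $\nu$ be the character of $Z=M$ on the $1$-eigenspace of $\mathrm{ad}\,h$. There is an irreducible $H$-module $E$ of dimension $d$ with*
$$\dim\mathrm{Hom}_H(E,\mathfrak g_\nu)=d^2.\tag{4.1}$$

**Proof.** An element fixed by $H^+$ is block diagonal. It has the form $(s,D,s')$, where $s,s'$ are scalars and $D$ is diagonal in the basis $v_{ab}$. The involution $\theta$ sends it to $(-s',-D,-s)$. Hence $\mathfrak m=\mathbb Ch$.

Now $\mathfrak g_\nu=\mathrm{Hom}(V,U)\oplus\mathrm{Hom}(U^*,V)$, and $\theta$ exchanges the summands. So $\mathfrak g_\nu$ is induced from the $H^+$-module
$$\mathrm{Hom}(V,U)=\bigoplus_{a,b}U_{ab},\qquad U_{ab}=\mathrm{Hom}(\mathbb Cv_{ab},U).$$
The three generators of $H^+$ act on $U_{ab}\cong U$ as $\zeta^{-a}p$, $\zeta^{-b}q$ and $e^{2\pi i/3}$. Since $qp=\zeta pq$, conjugation by a suitable monomial in $p,q$ carries $(p,q)$ to $(\zeta^{-a}p,\zeta^{-b}q)$. The $d^2$ modules $U_{ab}$ are therefore irreducible and mutually isomorphic.

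For $u\in U$ define $x_u\in\mathfrak g_\nu$ by
$$x_u(f)=\omega(v_{00},f)\,u-\omega(u,f)\,v_{00}.$$
Then $x_u^t=-x_u$. The operators $A,B,R$ restrict to isometries of $U\oplus\mathbb Cv_{00}\oplus U^*$ fixing $v_{00}$. Consequently
$$Ax_uA^{-1}=x_{pu},\qquad Bx_uB^{-1}=x_{qu},\qquad\theta(x_u)=x_{ru}.$$
So $E=\{x_u\mid u\in U\}$ is an $H$-module whose restriction to $H^+$ is isomorphic to $U_{00}$. It is irreducible of dimension $d$, and Frobenius reciprocity gives (4.1). QED

Since $\mathfrak m$ is abelian, the module in (4.1) has exactly $d^2$ irreducible summands. This completes the proof of Theorem 0.1, and shows that (0.2) is also sharp for every $d$.

**Remark 4.2.** The hypotheses $\nu\ne0$ and $\lambda\ne0$ cannot be dropped. Let $H\subset\mathrm{Aut}\,\mathfrak{sl}_n$ be generated by the diagonal torus and the negative transpose. Then $\mathfrak m=0$, and the diagonal matrices form $n-1$ copies of a single character of $H$.
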